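\documentclass[12pt,reqno]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{colonequals}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\allowdisplaybreaks[2]

\title[The Denjoy--Carleman--Ahlfors Problem]{On the Denjoy--Carleman--Ahlfors Problem\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine asymptotically the least growth of a subharmonic function on $\R^m$ with $k$ tracts, a problem studied by Friedland and Hayman in 1976. The least lower order is $(1+o(1))\frac{m-1}{2}(k^{1/(m-1)}-1)$ when $k$ and $m$ tend to infinity at arbitrary relative rates. The same formula holds for the exponent of the $k$-phase Alt--Caffarelli--Friedman monotonicity formula. Both follow from a non-asymptotic statement: the bound given by spherical caps is sharp up to a factor of $192$ in the number of tracts. We also find the exponent of the Brownian pursuit problem up to a bounded additive error.
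\end{abstract}
\maketitle

\section{Statement and proof structure}

Let $u\colon\R^m\to\R$ be continuous and subharmonic, and let $k\geq2$. We say that $u$ has at least $k$ \emph{tracts} if $\{u>K\}$ has at least $k$ connected components for some $K\in\R$. For such $u$, put
\begin{equation}\label{ldef}
\begin{aligned}
M_u(r)&\colonequals\max_{\|x\|=r}u(x),\qquad
\operatorname{ord}(u)\colonequals\liminf_{r\to\infty}\frac{\log M_u(r)}{\log r},\\
\ell(k,m)&\colonequals\inf\{\operatorname{ord}(u)\colon u\text{ has at least $k$ tracts in }\R^m\}.
\end{aligned}
\end{equation}
All constants implicit in $O(\cdot)$ are absolute.

\begin{theorem}[Main Theorem]\label{main}
As $T\colonequals\min(m,\log k)\to\infty$,
\begin{equation}\label{asym}
\ell(k,m)=\frac{m-1}{2}\Big(k^{1/(m-1)}-1\Big)\big(1+O(T^{-2/3})\big).
\end{equation}
\end{theorem}

\begin{remark}\label{conerk}
The upper bound is attained by a nonnegative function whose positivity set consists of $k$ convex polyhedral cones.
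\end{remark}

In the plane, the subharmonic form of the Denjoy--Carleman--Ahlfors theorem says that $\ell(k,2)=k/2$ \cite{heins}. Huber \cite{huber} extended Carleman's method to $\R^m$; see \cite[Chapter 4]{HK} for background. Friedland and Hayman \cite{FH} combined this method with symmetrization on the sphere. Among their estimates is the dimension-free bound
\begin{equation}\label{fhbound}
\ell(k,m)\geq\frac12\log\frac k4+\frac32,\qquad\forall\,k\geq4.
\end{equation}
In the other direction, $|x_1\cdots x_j|$ has $2^j$ tracts, so $\ell(k,m)\leq\lceil\log_2k\rceil$ when $k\leq2^m$. These bounds differ asymptotically by the factor $2/\log2\approx2.89$. Theorem \ref{main} shows that the constant $1/2$ in \eqref{fhbound} is correct whenever $\log k=o(m)$. It also shows that $\ell(2^m,m)\sim m/2$, half the order of $|x_1\cdots x_m|$. To our knowledge, the leading term in \eqref{asym} was previously accessible only for $k\leq m+1$, through the theorem of Li and Shao \cite{LS} discussed below.

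Theorem \ref{main} comes from an inequality that holds for every $k$. Let $\sigma$ be the uniform probability measure on $S^{m-1}$. For a nonempty open set $D\subseteq S^{m-1}$, let $\lambda(D)$ be its first Dirichlet eigenvalue. Its \emph{characteristic constant} $\alpha(D)\geq0$ is defined by $\alpha(D)(\alpha(D)+m-2)=\lambda(D)$. For a spherical cap of measure $p$, we write these numbers as $\lambda_m(p)$ and $\alpha_m(p)$. Let
\begin{equation}\label{bdef}
\beta(k,m)\colonequals\inf\Big\{\frac1k\sum_{i=1}^k\alpha(D_i)\colon D_1,\ldots,D_k\subseteq S^{m-1}\text{ disjoint, open, nonempty}\Big\}.
\end{equation}

\begin{theorem}\label{sandwich}
For all $m\geq4$ and $k\geq2$,
\[
\alpha_m\Big(\frac1k\Big)\leq\beta(k,m)\leq\ell(k,m)\leq\alpha_m\Big(\frac1{192k}\Big).
\]
\end{theorem}

There are three ways to read this result and its proof.
\begin{itemize}
\item (Counting Form) Let $0<p\leq1/2$. A function with $\operatorname{ord}(u)\leq\alpha_m(p)$ has at most $1/p$ tracts, and some such function has at least $\lfloor1/(192p)\rfloor$ tracts.
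\item (Geometric Form) The sphere can be partitioned into $k$ convex cells, each with first eigenvalue at most that of a cap of measure $1/(192k)$. A greedy packing of caps gives this with $2^{m-1}$ in place of $192$.
\item (Free Boundary Form) Let $v_1,\ldots,v_k\geq0$ be continuous subharmonic functions with disjoint positivity sets. The monotonicity formula of \cite{ACF,CTV} says that
\[
r\mapsto\prod_{i=1}^k\Big(r^{-2\beta(k,m)}\int_{\|x\|<r}\|\nabla v_i\|^2\|x\|^{2-m}\,dx\Big)
\]
is nondecreasing. Its exponent $\beta(k,m)$ also satisfies \eqref{asym}.
\end{itemize}

When $m\geq k$, the partition can be made explicit and the error can be made additive. Consider the regular simplicial cones
\[
A_i\colonequals\{x\in\R^m\colon x_i>x_j\ \ \forall\,j\in\{1,\ldots,k\}\setminus\{i\}\},\qquad1\leq i\leq k.
\]
The number $s_k\colonequals\alpha(A_1\cap S^{m-1})$ is the degree of the positive homogeneous harmonic function on $A_1$ that vanishes on $\partial A_1$. It therefore does not depend on $m$. Let $-a\approx-2.338$ be the largest zero of the Airy function.

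\begin{theorem}\label{simplex}
Uniformly in $m\geq k\geq4$, each of $\beta(k,m)$, $\ell(k,m)$ and $s_k$ equals
\begin{equation}\label{airy}
\frac12\log k+a\Big(\frac12\log k\Big)^{1/3}-\frac14\log\log k+O(1).
\end{equation}
\end{theorem}

Theorem \ref{simplex} applies to the pursuit problem of Bramson and Griffeath \cite{BG}. A Brownian motion on $\R$ starts to the right of $n$ others, and all are independent. The probability that it meets none of them before time $t$ is asymptotic to a constant times $t^{-s_{n+1}/2}$ \cite{deblassie}. Kesten \cite{kesten} proved that this exponent has order $\log n$. Li and Shao \cite{LS} proved that it is $(\frac14+o(1))\log n$. By \eqref{airy}, it is
\[
\frac14\log n+\frac a2\Big(\frac12\log n\Big)^{1/3}-\frac18\log\log n+O(1).
\]
Ben-Naim and Krapivsky \cite{BK} proposed approximating such exponents by replacing the cone with a circular cone of equal measure. For the pursuit problem, our proof shows that this approximation has bounded error.

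\subsection{Sketch of the Proof of the Main Theorem}

The lower bound follows the method of \cite{FH}. The upper bound has three steps. Let $f$ be the first eigenfunction of a cap of measure $p$, with $\int f^2d\sigma=1$.
\begin{itemize}
\item[(i)] Place $2k$ copies $f_i$ of $f$ at random. The functions $\max(f_i-\sum_{j\neq i}f_j,0)$ have disjoint positivity sets. For some placement, half of them have Rayleigh quotient at most $\lambda_m(p)(1+12k(\int f d\sigma)^2)$. This is Lemma \ref{randomlem}.
\item[(ii)] The first moment of $f$ is controlled by the first variation of the eigenvalue: $\lambda_m(p)(\int fd\sigma)^2\leq4p^2|\lambda_m'(p)|$. This is Lemma \ref{momentlem}.
\item[(iii)] The function $\lambda_m$ is convex on $(0,1/2]$, by Lemma \ref{convexlem}. So, for $p=1/(96k)$, the loss in (i) is at most the loss from halving the measure of the cap.
\end{itemize}

Random translates of a single eigenfunction were used to build foams by Kindler, O'Donnell, Rao and Wigderson \cite{KORW}. Alon and Klartag \cite{AK} related that construction to Cheeger's inequality, which also enters step (ii). Differences of the form $f_i-\sum_{j\neq i}f_j$ are a standard tool for segregated densities \cite{CTV}. Step (iii) is a spherical relative of the eigenvalue convexity theorem of Brascamp and Lieb \cite{BL}.

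\subsection{Future Directions}

We do not determine $\ell(k,m)$ exactly for any fixed $k,m\geq3$, and we have not optimized the constant $192$. We also do not know whether the $O(1)$ terms in \eqref{airy} converge, or whether $\beta(k,m)=s_k$ for all $m\geq k$.

\subsection{Statement on AI Use}

This manuscript was written by an AI system. No proof below depends on a computer calculation.

\section{Reduction to the Sphere}\label{secred}

We use the following three known results, for $m\geq3$.

\begin{lemma}\label{known}
\leavevmode
\begin{itemize}
\item[(a)] \textup{(\cite{huber,FH}; see also \cite[Chapter 12]{CS})} Let $v\geq0$ be continuous, subharmonic and nonconstant on $\R^m$. Let $D(s)\colonequals\{x\in S^{m-1}\colon v(sx)>0\}$. There are $c,r_0>0$ such that
\[
M_v(2r)\geq c\exp\Big(\int_{r_0}^r\alpha(D(s))\,\frac{ds}{s}\Big),\qquad\forall\,r\geq r_0.
\]
\item[(b)] \textup{(\cite{sperner})} If $D\subseteq S^{m-1}$ is open and $0<\sigma(D)<1$, then $\alpha(D)\geq\alpha_m(\sigma(D))$.
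\item[(c)] \textup{(\cite{FH})} For all $0<p<1$, we have $\alpha_m(p)+\alpha_m(1-p)\geq2=2\alpha_m(1/2)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{redlem}
We have $\beta(k,m)\leq\ell(k,m)$. Also, if $D_1,\ldots,D_k$ are the open Voronoi cells of $k$ distinct points of $S^{m-1}$, then $\ell(k,m)\leq\max_i\alpha(D_i)$.
\end{lemma}

\begin{proof}
Let $\Omega_1,\ldots,\Omega_k$ be distinct components of $\{u>K\}$. Each $v_i\colonequals(u-K)1_{\Omega_i}$ is nonnegative, continuous, subharmonic and nonconstant. The corresponding sets $D_i(s)$ are disjoint. They are nonempty for large $s$, by the maximum principle. Taking the geometric mean over $i$ of the bounds in Lemma \ref{known}(a) gives $M_u(2r)-K\geq c'r^{\beta(k,m)}$ for some $c'>0$ and all large $r$. This proves the first claim.

For the second claim, let $h_i>0$ be the first eigenfunction of $D_i$, extended by zero. It is continuous, since $D_i$ is a Lipschitz domain. The function
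\[
u(x)\colonequals\sum_{i=1}^k\|x\|^{\alpha(D_i)}h_i(x/\|x\|),\qquad u(0)\colonequals0,
\]
is continuous, nonnegative, and harmonic where it is positive. Hence it is subharmonic. The components of $\{u>0\}$ are the $k$ cones over the $D_i$, and $\operatorname{ord}(u)=\max_i\alpha(D_i)$.
\end{proof}

\section{First Variation and Convexity for Caps}\label{seccap}

Fix $m\geq4$ and put $\nu\colonequals(m-2)/2\geq1$. A cap of angular radius $\theta$ has measure
\[
p(\theta)=\int_0^\theta w(\phi)\,d\phi,\qquad w(\phi)\colonequals c_m\sin^{2\nu}\phi,
\]
where $c_m$ is chosen so that $p(\pi)=1$. Write $\lambda=\lambda_m(p(\theta))$. The first eigenfunction $f$ of the cap is a positive decreasing function of the angle $\phi\in[0,\theta)$ from the center. It satisfies
\begin{equation}\label{ode}
(wf')'=-\lambda wf,\qquad f'(0)=0,\qquad f(\theta)=0.
\end{equation}
Hadamard's first variation formula says that
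\begin{equation}\label{hadamard}
\lambda_m'(p)=-\frac{f'(\theta)^2}{\int_0^\theta f^2w\,d\phi}.
\end{equation}

Let $\kappa\colonequals\alpha_m(p)+\nu$, so that $\kappa^2=\lambda+\nu^2$. For $y\colonequals f\sin^\nu\phi$, equations \eqref{ode} and \eqref{hadamard} become
\begin{equation}\label{schro}
-y''+\frac{\nu(\nu-1)}{\sin^2\phi}\,y=\kappa^2y,\qquad y(0)=y(\theta)=0,\qquad
\frac{d(\kappa^2)}{d\theta}=-\frac{y'(\theta)^2}{\int_0^\theta y^2d\phi}.
\end{equation}

\begin{lemma}\label{convexlem}
The function $\theta\mapsto1/\kappa$ is concave on $(0,\pi/2]$. Consequently, $\alpha_m$ and $\lambda_m$ are convex on $(0,1/2]$.
\end{lemma}

\begin{proof}
For $0\leq s\leq b\colonequals\kappa\theta$, define
\[
Y(s)\colonequals\frac{\kappa\,y(\theta-s/\kappa)}{|y'(\theta)|},\qquad q(s)\colonequals\kappa\sin(\theta-s/\kappa).
\]
Then $Y(0)=0$, $Y'(0)=1$, and $Y>0$ on $(0,b)$. By \eqref{schro},
\begin{equation}\label{Yeq}
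Y''=\Big(\frac{\nu(\nu-1)}{q^2}-1\Big)Y,\qquad
\frac{d}{d\theta}\frac1\kappa=\frac{1}{2\int_0^bY^2ds}.
\end{equation}
It suffices to show that $\int_0^bY^2ds$ is nondecreasing in $\theta$. If $\nu=1$, then $Y=\sin s$ and $b=\pi$ for every $\theta$. So assume $\nu>1$. In this case $y'(0)=0$, and hence $Y(b)=Y'(b)=0$.

Let $0<\theta_1<\theta_2\leq\pi/2$, and attach subscripts to the corresponding quantities. Then $\kappa_1>\kappa_2$. Put $b_*\colonequals\min(b_1,b_2)$. Since $\theta_i\leq\pi/2$,
\[
q_i'=-\sqrt{1-q_i^2/\kappa_i^2}.
\]
So $q_1'<q_2'$ at every point of $[0,b_*)$ where $q_1=q_2$. Thus $q_1-q_2$ has at most one zero in $[0,b_*)$, and it can only change sign from positive to negative.

The Wronskian $W\colonequals Y_1Y_2'-Y_1'Y_2$ vanishes at $0$ and at $b_*$. By \eqref{Yeq},
\[
W'=\nu(\nu-1)(q_2^{-2}-q_1^{-2})Y_1Y_2,
\]
which has the sign of $q_1-q_2$ on $(0,b_*)$. Therefore the sign change does occur, and $W\geq0$ on $[0,b_*]$.

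In particular, $q_1<q_2$ just before $b_*$. This rules out $b_2<b_1$, which would give $q_1(b_*)>0=q_2(b_*)$. So $b_1\leq b_2$. On $(0,b_1)$ we have $(Y_2/Y_1)'=W/Y_1^2\geq0$, and $Y_2/Y_1\to1$ as $s\to0$. Hence $Y_2\geq Y_1$ there, and $\int_0^{b_2}Y_2^2ds\geq\int_0^{b_1}Y_1^2ds$.

We have shown that $1/\kappa$ is concave. It is also positive, so $\kappa$ is convex in $\theta$. Moreover, $\kappa$ is decreasing in $\theta$, and $\theta$ is a concave function of $p\in(0,1/2]$ because $w$ increases on $[0,\pi/2]$. So $\kappa$ is convex in $p$. The same then holds for $\alpha_m=\kappa-\nu$ and $\lambda_m=\kappa^2-\nu^2$.
\end{proof}

\section{Proof of the Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{sandwich}]
The middle inequality is part of Lemma \ref{redlem}.

For the first inequality, let $D_1,\ldots,D_k$ be as in \eqref{bdef}, with measures $p_1\geq\cdots\geq p_k$. By Lemma \ref{known}(b), it suffices to show that $\sum_i\alpha_m(p_i)\geq k\alpha_m(1/k)$. If $p_1\leq1/2$, this follows from Lemma \ref{convexlem}, since $\sum_ip_i\leq1$ and $\alpha_m$ is decreasing. Otherwise, let $r\colonequals1-p_1\in(0,1/2)$. Lemmas \ref{known}(c) and \ref{convexlem} give
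\[
\sum_{i=1}^k\alpha_m(p_i)\geq2-\alpha_m(r)+(k-1)\alpha_m\Big(\frac r{k-1}\Big).
\]
The derivative of the right side in $r$ is $\alpha_m'(r/(k-1))-\alpha_m'(r)\leq0$. So the right side is at least its value at $r=1/2$. By convexity again, that value is
\[
\alpha_m\Big(\frac12\Big)+(k-1)\alpha_m\Big(\frac1{2(k-1)}\Big)\geq k\alpha_m\Big(\frac1k\Big).
\]

For the last inequality, let $p\colonequals1/(96k)$, and let $\delta$ be as in \eqref{deltadef} below. Lemma \ref{randomlem} gives $k$ distinct points whose Voronoi cells satisfy $\lambda(D_i)\leq(1+12k\delta)\lambda_m(p)$. By Lemma \ref{momentlem} and then Lemma \ref{convexlem},
\[
\lambda(D_i)\leq\lambda_m(p)+48kp^2|\lambda_m'(p)|
=\lambda_m(p)-\frac p2\lambda_m'(p)\leq\lambda_m(p/2).
\]
So $\alpha(D_i)\leq\alpha_m(1/(192k))$ for all $i$, and Lemma \ref{redlem} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Remark \ref{conerk}]
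Apply Lemma \ref{asymlem} to both ends of Theorem \ref{sandwich}. By \eqref{logder}, replacing $k$ with $192k$ multiplies $k^{1/(m-1)}-1$ by $1+O(1/T)$. This proves \eqref{asym} for both $\ell(k,m)$ and $\beta(k,m)$. The function in Remark \ref{conerk} is the one constructed in Lemma \ref{redlem}.
\end{proof}

\section{A Measure and Moment Inequality}\label{secmoment}

Let $f$ be the first eigenfunction of a cap of measure $p$, extended by zero and normalized so that $\int f^2d\sigma=1$. Define
\begin{equation}\label{deltadef}
\delta\colonequals\Big(\int f\,d\sigma\Big)^2.
\end{equation}
Cauchy--Schwarz gives $\delta\leq p$. This alone is not enough for our purposes, since in high dimensions halving a small cap changes its eigenvalue by a factor close to $1$. The next lemma shows that $\delta/p$ is small whenever this happens.

\begin{lemma}\label{momentlem}
For all $0<p<1$, we have $\lambda_m(p)\,\delta\leq4p^2|\lambda_m'(p)|$.
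\end{lemma}

\begin{proof}
We use the notation of Section \ref{seccap}. Integrating \eqref{ode} gives $\lambda\int f d\sigma=w(\theta)|f'(\theta)|$. Squaring and using \eqref{hadamard},
\begin{equation}\label{flux}
\lambda^2\delta=w(\theta)^2|\lambda_m'(p)|.
\end{equation}

It remains to prove Cheeger's inequality for the cap. Since $w$ is log-concave, so is its integral $p(\phi)$. Thus $p(\phi)/w(\phi)$ is nondecreasing. Integration by parts and Cauchy--Schwarz give
\[
1=\int_0^\theta f^2w\,d\phi=2\int_0^\theta f|f'|\,p(\phi)\,d\phi
\leq\frac{2p}{w(\theta)}\int_0^\theta f|f'|w\,d\phi
\leq\frac{2p\sqrt\lambda}{w(\theta)}.
\]
So $w(\theta)^2\leq4p^2\lambda$. Substitute this into \eqref{flux}.
\end{proof}

\section{Separating Overlapping Caps}\label{secsep}

Keep $p,f,\delta$ from Section \ref{secmoment}, and let $\lambda\colonequals\lambda_m(p)$. For $v_1,\ldots,v_N\in S^{m-1}$, let $f_j$ be the copy of $f$ centered at $v_j$. By Green's formula, every Lipschitz function $g$ satisfies
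\begin{equation}\label{green}
\int\big(\langle\nabla f_j,\nabla g\rangle-\lambda f_jg\big)\,d\sigma=-\int g\,d\tau_j,
\end{equation}
where $\tau_j$ is a nonnegative measure on the boundary of the $j$th cap. Taking $g=1$ shows that $\tau_j$ has total mass $\lambda\sqrt\delta$. Define
\[
u_i\colonequals\max\Big(f_i-\sum_{j\neq i}f_j,\,0\Big),\qquad
P_i\colonequals\frac1\lambda\sum_{j\neq i}\int f_i\,d\tau_j,\qquad
Q_i\colonequals\sum_{j\neq i}\int f_if_j\,d\sigma.
\]

\begin{lemma}\label{seplem}
If $Z_i\colonequals P_i+2Q_i<1$, then $u_i\not\equiv0$ and
\[
\int\|\nabla u_i\|^2d\sigma\leq(1+Z_i)\,\lambda\int u_i^2\,d\sigma.
\]
\end{lemma}

\begin{proof}
Let $F\colonequals\sum_{j\neq i}f_j$. On $\{u_i>0\}$ we have $u_i=f_i-F$. Off this set, $u_i$ and $\nabla u_i$ vanish almost everywhere. Therefore
\begin{align*}
\int\big(\|\nabla u_i\|^2-\lambda u_i^2\big)d\sigma
&=\int\big(\langle\nabla(f_i-F),\nabla u_i\rangle-\lambda(f_i-F)u_i\big)d\sigma\\
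&\stackrel{\eqref{green}}{=}-\int u_i\,d\tau_i+\sum_{j\neq i}\int u_i\,d\tau_j\leq\lambda P_i,
\end{align*}
where the last step used $0\leq u_i\leq f_i$.

Next, $u_i^2\geq f_i^2-2f_iF$ pointwise. Indeed, the difference is $F^2$ where $f_i>F$, and the right side is nonpositive elsewhere. So $\int u_i^2d\sigma\geq1-2Q_i>0$. The Rayleigh quotient of $u_i$ is thus at most $\lambda(1+P_i/(1-2Q_i))$. Finally, $P_i/(1-2Q_i)\leq Z_i$, because
\[
Z_i(1-2Q_i)-P_i=2Q_i(1-Z_i)\geq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{randomlem}
Let $k\geq2$ and $0<p<1/(12k)$. There are $k$ distinct points of $S^{m-1}$ whose open Voronoi cells $D_1,\ldots,D_k$ satisfy
\[
\lambda(D_i)\leq(1+12k\delta)\lambda_m(p),\qquad\forall\,1\leq i\leq k.
\]
\end{lemma}

\begin{proof}
Let $N\colonequals2k$, and choose $v_1,\ldots,v_N$ independently according to $\sigma$. They are almost surely distinct. For each fixed $x$ we have $\E f_i(x)=\sqrt\delta$. Also, $f_i$ is independent of $(f_j,\tau_j)$ for $j\neq i$. Hence
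\[
\E P_i=\E Q_i=(N-1)\delta,\qquad\E Z_i<6k\delta.
\]
Markov's inequality gives $\P(Z_i\leq12k\delta)>1/2$. So there is a choice of distinct points for which at least $k$ indices satisfy $Z_i\leq12k\delta$. Relabel so that $1,\ldots,k$ are such indices. Since $12k\delta\leq12kp<1$, Lemma \ref{seplem} applies to each of them.

If $u_i(x)>0$, then $f_i(x)>f_j(x)$ for all $j\neq i$. Since $f$ is a nonincreasing function of the angle, $x$ is strictly closer to $v_i$ than to any other $v_j$. In particular, for $i\leq k$, the Lipschitz function $u_i$ vanishes outside the open Voronoi cell $D_i$ of $v_i$ among $v_1,\ldots,v_k$. So $u_i\in H_0^1(D_i)$, and its Rayleigh quotient bounds $\lambda(D_i)$.
\end{proof}

\section{The Regular Simplex is Optimal up to a Constant}\label{secgauss}

Let $\gamma_m$ be the standard Gaussian measure on $\R^m$. For an open set $A\subseteq\R^m$, define
\[
\lambda_\gamma(A)\colonequals\inf_{0\neq g\in H_0^1(A,\gamma_m)}\frac{\int\|\nabla g\|^2d\gamma_m}{\int g^2d\gamma_m}.
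\]
Let $\mu(p)\colonequals\lambda_\gamma((t,\infty))$, where $t=t(p)$ is given by $\gamma_1((t,\infty))=p$. We need three standard facts.

First, Ehrhard's Gaussian Faber--Krahn inequality \cite{ehrhard} states that $\lambda_\gamma(A)\geq\mu(\gamma_m(A))$.

Second, $\mu$ is convex on $(0,1/2]$. To see this, note that $\mu+\frac12$ is the first Dirichlet eigenvalue of $-d^2/dx^2+x^2/4$ on $(t,\infty)$. For a convex potential, the first eigenvalue is convex under Minkowski combinations of domains \cite[Section 6]{BL}. So $\mu$ is convex and increasing in $t$, while $t(p)$ is convex on $(0,1/2]$.

Third, if $A$ is the cone over a cap or a convex spherical polyhedron $D$, then
\begin{equation}\label{coneid}
\lambda_\gamma(A)=\alpha(D).
\end{equation}
Indeed, the positive harmonic function $h$ of degree $\alpha(D)$ on $A$ lies in $H^1_0(A,\gamma_m)$. It satisfies $-\Delta h+\langle x,\nabla h\rangle=\alpha(D)h$, so it is the first eigenfunction.

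\begin{lemma}\label{gausslem}
For all $m\geq k\geq4$,
\[
\mu\Big(\frac1k\Big)\leq\alpha_m\Big(\frac1k\Big)\leq\beta(k,m)\leq\ell(k,m)\leq s_k\leq\mu\Big(\frac1{48k}\Big).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{coneid} and Ehrhard's inequality. The next two are in Theorem \ref{sandwich}. The fourth follows from Lemma \ref{redlem}, since the sets $A_i\cap S^{m-1}$ are the Voronoi cells of the first $k$ standard basis vectors.

For the last inequality, let $p\colonequals1/(24k)$ and $t=t(p)$. Let $f$ be the first eigenfunction of $(t,\infty)$, extended by zero, with $\int f^2d\gamma_1=1$. Put $\delta\colonequals(\int fd\gamma_1)^2\leq p$.

The proof of Lemma \ref{momentlem} used only the eigenvalue equation, Hadamard's formula, and the log-concavity of $w$. All three hold when $w$ is the Gaussian density. The boundary terms at infinity vanish, since $f$ and $f'$ grow polynomially. Hence
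\begin{equation}\label{gmoment}
\mu(p)\,\delta\leq4p^2|\mu'(p)|.
\end{equation}

Let $f_j(x)\colonequals f(x_j)$ for $1\leq j\leq k$. Identity \eqref{green} holds for $g\in H^1(\gamma_m)$, with $\gamma_m$ and $\mu(p)$ in place of $\sigma$ and $\lambda$. Now $\tau_j$ is $\mu(p)\sqrt\delta$ times the Gaussian probability measure on the hyperplane $\{x_j=t\}$. So the proof of Lemma \ref{seplem} applies. Independence of the coordinates gives $P_1=Q_1=(k-1)\delta$, so $Z_1\leq3k\delta<1$. The function $u_1$ is continuous and vanishes outside $A_1$, since $f$ is nondecreasing. Therefore
\[
s_k\stackrel{\eqref{coneid}}{=}\lambda_\gamma(A_1)\leq(1+3k\delta)\mu(p)
\stackrel{\eqref{gmoment}}{\leq}\mu(p)-\frac p2\mu'(p)\leq\mu(p/2),
\]
where the last step used the convexity of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplex}]
By Lemma \ref{gausslem}, it suffices to show that $\mu(p)$ is given by \eqref{airy} for $p=1/k$ and for $p=1/(48k)$.

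Let $t_n$ be the largest zero of the degree $n$ Hermite polynomial for $\gamma_1$. This polynomial has constant sign on $(t_n,\infty)$, so $\mu=n$ when $t=t_n$. By \cite[\S18.16(v)]{dlmf},
\[
t_n=2\big(n+\tfrac12\big)^{1/2}-a\big(n+\tfrac12\big)^{-1/6}+O(n^{-5/6}).
\]
Thus $t_n^2/4=n-an^{1/3}+O(1)$. Since $\mu$ is increasing in $t$, it follows that
\[
\mu=\frac{t^2}4+a\Big(\frac{t^2}4\Big)^{1/3}+O(1),\qquad\forall\,t\geq0.
\]
For both values of $p$, the Gaussian tail estimate gives $t^2=2\log k-\log\log k+O(1)$. Substituting proves \eqref{airy}.
\end{proof}

\appendix

\section{Asymptotics for Caps}

Put $n\colonequals m-1$. For $L>0$ we have
\begin{equation}\label{logder}
\frac{d}{dL}\log(e^{L/n}-1)=\frac1{n(1-e^{-L/n})}\leq\frac{2}{\min(L,n)}.
\end{equation}

\begin{lemma}\label{asymlem}
As $T\colonequals\min(m,\log(1/p))\to\infty$,
\[
\alpha_m(p)=\frac n2\big(p^{-1/n}-1\big)\big(1+O(T^{-2/3})\big).
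\]
\end{lemma}

\begin{proof}
Let $\theta<\pi/2$ be the radius of the cap. Define
\[
L\colonequals-n\log\sin\theta,\qquad z\colonequals\frac1{\sin\theta}-1=e^{L/n}-1.
\]

\textbf{Step 1. The Measure.} Let $\omega(s)\colonequals(1-e^{-2s/n})^{-1/2}$. The substitution $s=-n\log\sin\phi$ gives
\[
2p=\frac{\int_L^\infty e^{-s}\omega(s)\,ds}{\int_0^\infty e^{-s}\omega(s)\,ds}.
\]
Since $\omega$ is decreasing, $2p\leq e^{-L}$, and the numerator is at least $e^{-L-1}\omega(L+1)$. Since also $\sqrt s\,\omega(s)$ is increasing, the denominator is at most $3\omega(1)$, and $\omega(L+1)\geq\omega(1)/\sqrt{L+1}$. Moreover, $\omega(L+1)\geq1\geq\omega(1)/\sqrt n$. So
\[
\frac{e^{-L}}{3e\sqrt{\min(L+1,n)}}\leq2p\leq e^{-L}.
\]
That is, $L=\log(1/p)+O(\log T)$. By \eqref{logder},
\begin{equation}\label{zest}
z=(p^{-1/n}-1)\Big(1+O\Big(\frac{\log T}{T}\Big)\Big),\qquad
\frac{1+z}{\nu z}=\frac1{\nu(1-e^{-L/n})}=O\Big(\frac1T\Big).
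\end{equation}

\textbf{Step 2. The Lower Bound.} The potential in \eqref{schro} is at least $(\nu-1)^2(1+z)^2$ on $(0,\theta)$. So $\kappa\geq(\nu-1)(1+z)$, and
\[
\alpha_m(p)=\kappa-\nu\geq\nu z-(1+z)\stackrel{\eqref{zest}}{=}\nu z\,(1-O(1/T)).
\]

\textbf{Step 3. The Upper Bound.} Let $0<\varepsilon\leq1$. Define $\theta'\in(0,\theta)$ by $1/\sin\theta'=1+(1+\varepsilon)z$. At an angle $\phi$ with $1/\sin\phi=1+\zeta$, the derivative of $1/\sin\phi$ has absolute value $(1+\zeta)\sqrt{\zeta(\zeta+2)}$. For $\zeta\leq2z$, this is at most $4\sqrt z\,(1+z)^{3/2}$. Hence
\[
\theta-\theta'\geq\frac{\varepsilon\sqrt z}{4(1+z)^{3/2}}.
\]
Testing the Rayleigh quotient of \eqref{schro} with one arch of a sine wave on $[\theta',\theta]$ gives
\[
\kappa^2\leq\frac{\nu^2}{\sin^2\theta'}+\frac{\pi^2}{(\theta-\theta')^2}
\leq\nu^2\big(1+(1+\varepsilon)z\big)^2+\frac{16\pi^2(1+z)^3}{\varepsilon^2z}.
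\]
Using $\sqrt{A^2+B}\leq A+B/(2A)$, we obtain
\[
\alpha_m(p)\leq\nu z\Big(1+\varepsilon+\frac{8\pi^2}{\varepsilon^2}\Big(\frac{1+z}{\nu z}\Big)^2\Big).
\]
Choose $\varepsilon=T^{-2/3}$. The lemma now follows from Step 2, \eqref{zest}, and $\nu=\frac n2(1-\frac1n)$.
\end{proof}

\end{document}
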